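\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\qed}{\quad\quad$\Box$}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\dist}{\mathop{\rm dist}}

\title{On the number of entries needed to estimate the eigenvalues of a symmetric matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, given the row norms of a symmetric matrix $A$, one can estimate all its eigenvalues to within $\ep\|A\|_F$, with probability $1-\delta$, by reading $O(\ep^{-4}\log\frac1{\ep\delta})$ entries of a principal submatrix of order $O(\ep^{-2}\log\frac1{\ep\delta})$. Both bounds are optimal. This settles two questions of Menand, Waingarten and Woodruff. The proof rests on counting the outlying singular values of a sparse random matrix.
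\end{abstract}

\section{Introduction}

This paper is about estimating the spectrum of a large real symmetric matrix $A$ from a few of its entries. A single large entry can hide anywhere, so some side information is necessary. We work in the {\em $\ell_2^2$-sampling model}, where an algorithm is given the Euclidean norms of the rows of $A$ and may then query entries of its choice. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$. We say that the algorithm {\em $\ep$-estimates the spectrum} if it returns numbers $\hat\lambda_k$ such that
$$
|\hat\lambda_k-\lambda_k|\le\ep\|A\|_F\qquad\mbox{for all }1\le k\le n\ .
$$
Its cost is measured by the number of queries, and by the number of distinct indices occurring in them. We start with the best result known, which is due to Menand, Waingarten and Woodruff (\cite{MWW}, Theorems 4, 8 and 9).

\vskip 3mm
\noindent{\bf Dimension-free estimation.} {\em For small $\ep$, the spectrum can be $\ep$-estimated with probability $2/3$ using $O(\ep^{-2}\log\frac1\ep)$ indices and
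$$
O\Bigl(\ep^{-4}\log\tfrac1\ep\,\bigl(\log\log\tfrac1\ep\bigr)^4\Bigr)
$$
queries. Every algorithm for this task, adaptive or not, needs $\Omega(\ep^{-2}\log\frac1\ep)$ indices and $\Omega(\ep^{-4}\log\frac1\ep)$ queries in the worst case.}
\vskip 3mm

Earlier, Bhattacharjee, Dexter, Drineas, Musco and Ray \cite{BDDMR} had used $O(\ep^{-8}\log^{10}n)$ indices, and Swartworth and Woodruff \cite{SW} had reduced this to $\ep^{-2}\,{\rm polylog}(n/\ep)$. All three papers return the eigenvalues of a rescaled random principal submatrix. To save queries, the algorithm of \cite{MWW} reads only a sparse random subset of this submatrix. Sparsification creates spurious eigenvalues, which are removed by deleting entries in heavy rows and in small dense clusters. This step is the source of the $\log\log$ factors.

Two questions are raised in \cite{MWW}. The first is whether the gap in the number of queries can be closed, possibly by an adaptive algorithm. The second concerns the failure probability $\delta$. Independent repetition multiplies both costs by $\log\frac1\delta$, and it is asked whether $\log\frac1\ep\log\frac1\delta$ can be replaced by $\log\frac1\ep+\log\frac1\delta$. Our aim is to answer both questions in the affirmative.

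\begin{theorem}\label{th1}
There is a constant $C$ such that for all $0<\ep,\delta<1/2$ some adaptive algorithm $\ep$-estimates the spectrum of every real symmetric matrix with probability at least $1-\delta$, and always uses at most
$$
C\ep^{-2}\log\frac1{\ep\delta}\ \mbox{ indices}\qquad\mbox{and}\qquad C\ep^{-4}\log\frac1{\ep\delta}\ \mbox{ queries}\ .
$$
\end{theorem}

For small $\ep$ and $\delta\le1/3$, neither bound can be improved by more than a constant factor. Thus the complexity of the problem is determined, in both measures and in both parameters.

The main ingredient is our second theorem, which deals with recovering a matrix in the spectral norm. It makes no assumption on the rank.

\begin{theorem}\label{th2}
There are constants $C_0,C$ for which the following holds. Let $N$ be sufficiently large and $C_0\log N\le L\le N^{1/5}$. Let $X$ be an $N$ by $N$ real matrix with $|X_{ij}|\le1$, in which every row and every column has squared norm at most $L$. Then an adaptive algorithm, making at most $CN^2/L$ queries to $X$, finds a matrix $\hat X$ such that
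$$
\Pr[\,\|X-\hat X\|>CL\,]\le 1/N\ .
$$
\end{theorem}

The idea is to leave the spurious singular values where they are. We show that after a diagonal normalization a sparse sample of $X$ has only $O(N/L)$ large singular values, true and spurious together. Their singular vectors span a subspace which is small enough to be examined with fresh queries. A bound on the norm of the noise would require closed walks of length $\log N$, and those are affected by dense clusters. A bound on the number of outliers requires only walks of length $\log L$, and those are not.

Here is the plan of the paper. Section 2 recalls some concentration inequalities and applies them to random principal submatrices. In Section 3 we deduce Theorem \ref{th1} from Theorem \ref{th2} and show that it is optimal. Section 4 contains the proof of Theorem \ref{th2}, and Section 5 a few comments and an open problem.

Throughout, $C$ and $c$ stand for positive absolute constants which may change from line to line, and logarithms are natural. We write $|x|$ for the Euclidean norm of a vector and $\|B\|$ for the spectral norm of a matrix. The relation $B\preceq B'$ means that $B'-B$ is positive semidefinite. The numbers of positive and negative eigenvalues of a symmetric matrix $B$ are $n_+(B)$ and $n_-(B)$. For a matrix $U$, the $i$th row, written as a column vector, is $U_i$.

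\section{Random submatrices}

We first list the inequalities to be used. The following form of the matrix Chernoff bound is essentially in \cite{Tr15}, Chapter 7.

\begin{lemma}\label{le21}
Let $Y_i$ be finitely many independent random positive semidefinite matrices.

{\rm (a)} Suppose $\theta>0$ and $Ee^{\theta Y_i}\preceq I+\theta M_i$, where $M_i\succeq0$ and $\|\sum M_i\|\le\mu$. Then $E\exp(\theta\|\sum Y_i\|)\le1+d\,e^{\theta\mu}$, where $d=\tr(\sum M_i)/\mu$.

{\rm (b)} Suppose $\|Y_i\|\le\rho$ and $\|\sum EY_i\|\le\mu$. Then $\Pr[\|\sum Y_i\|\ge3\mu]\le(1+d)e^{-\mu/\rho}$, where $d=\tr(\sum EY_i)/\mu$.

In both cases $d$ is at most the order of the matrices.
\end{lemma}

\Proof By \cite{Tr12}, Lemma 3.4,
$$
E\tr e^{\theta\sum Y_i}\le\tr\exp\Bigl(\sum\log Ee^{\theta Y_i}\Bigr)\le\tr e^{\theta\sum M_i}\ .
$$
Subtract $\tr I$ from both sides and use $e^{\theta x}-1\le(x/\mu)e^{\theta\mu}$ for $0\le x\le\mu$. This gives (a). For (b), take $\theta=1/\rho$ and $M_i=2EY_i$, and apply Markov's inequality. \qed

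\vskip 3mm
The matrix Bernstein inequality (\cite{Tr12}, Theorem 1.4) states that independent centered symmetric matrices $Y_i$ of order $d$, with $\|Y_i\|\le\rho$ and $\|\sum EY_i^2\|\le v$, satisfy
\begin{equation}\label{bern}
\Pr\Bigl[\Bigl\|\sum Y_i\Bigr\|\ge s\Bigr]\le2d\exp\Bigl(-\frac{s^2}{2v+2\rho s/3}\Bigr)\ .
\end{equation}
Next, let $H$ be a symmetric matrix of order $d\ge2$ whose entries on and above the diagonal are independent, centered and bounded in absolute value by $\tau$. Assume that $\sum_jEH_{ij}^2\le1$ for all $i$. Then for $t\ge C$,
\begin{equation}\label{norm}
E\|H\|\le C(1+\tau\sqrt{\log d})\ ,\qquad \Pr[\|H\|\ge E\|H\|+\tau t]\le e^{-ct^2}\ .
\end{equation}
The first bound is due to Bandeira and van Handel \cite{BvH}. The second is Theorem 1 of Krivelevich and Vu \cite{KV}, a consequence of Talagrand's convex distance inequality.

To compare matrices of different orders, let $\lambda_k^+(B)$ be the $k$th largest positive eigenvalue of $B$, or $0$ if there are fewer than $k$. Put $\lambda_k^-(B)=\lambda_k^+(-B)$ and
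$$
\dist(B,B')=\max_{k,\pm}|\lambda_k^\pm(B)-\lambda_k^\pm(B')|\ .
$$
By Weyl's inequality, $\dist(B,B')\le\|B-B'\|$ when the orders agree.

Now let $A$ be symmetric with $\|A\|_F=1$. We discard its zero rows and columns, so that $p_x=|A_x|^2$ is a positive probability distribution on the indices. As in \cite{BDDMR,SW,MWW}, we remove the entries that are too large for their row and column. Set
$$
h(x,y)=\frac{A_{xy}}{\sqrt{p_xp_y}}
$$
if this number has absolute value at most $1/\ep$, and $h(x,y)=0$ otherwise. Then
\begin{equation}\label{rows}
|h(x,y)|\le1/\ep\ ,\qquad\sum_yp_y\,h(x,y)^2\le1\ .
\end{equation}
Let $N=\lceil C_1\ep^{-2}\log\frac1\ep\rceil$ and $m=N\ep^2$. Draw $x_1,\dots,x_N$ independently from $p$, and define $G_{ab}=h(x_a,x_b)/N$ for $1\le a,b\le N$.

The next lemma is a version of Lemma 3.2 of \cite{MWW}. We need a polynomially small failure probability, and so we give a proof. Its last step uses decoupling, as in \cite{RV,Tr08,MWW}.

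\begin{lemma}\label{le22}
If the constant $C_1$ is large enough and $\ep$ is sufficiently small, then with probability at least $1-\ep/8$ we have $\dist(A,G)\le74\ep$, and every row of $\ep NG$ has squared norm at most $4m$.
\end{lemma}

\Proof Given $x_a$, the numbers $\ep^2h(x_a,x_b)^2$, $b\ne a$, are independent, lie in $[0,1]$, and have total mean at most $m$. By Lemma \ref{le21}(b), the claim about the rows fails with probability at most $2Ne^{-m}$.

Let $A'_{xy}=h(x,y)\sqrt{p_xp_y}$. A removed entry satisfies $|A_{xy}|\le\ep A_{xy}^2/\sqrt{p_xp_y}$. Hence for a unit vector $u$,
$$
|u^T(A-A')u|\le\frac\ep2\sum_{x,y}A_{xy}^2\Bigl(\frac{u_x^2}{p_x}+\frac{u_y^2}{p_y}\Bigr)\le\ep\ ,
$$
so $\|A-A'\|\le\ep$. Write $h(x,y)=\sum_k\alpha_k\phi_k(x)\phi_k(y)$, where the $\alpha_k$ are the eigenvalues of $A'$ and the $\phi_k$ are orthonormal in $L^2(p)$. By (\ref{rows}), $\sum_k\alpha_k^2\phi_k(x)^2\le1$. Let $h_1$ consist of the terms with $|\alpha_k|\ge4\ep$, of which there are at most $N$, and let $h_0=h-h_1$. The Cauchy--Schwarz inequality gives $|h_1|\le1/\ep$, whence $|h_0|\le2/\ep$. Split $G=G_1+G_0$ accordingly.

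\vskip 2mm
{\em The large eigenvalues.} Let $\Lambda$ be the diagonal matrix of the $\alpha_k$ occurring in $h_1$, and let $\psi(x)$ be the vector of the corresponding numbers $\alpha_k\phi_k(x)$. Let $\Psi$ have rows $\psi(x_a)/\sqrt N$. Then $G_1=\Psi\Lambda^{-1}\Psi^T$ and $E\Psi^T\Psi=\Lambda^2$. For $t>0$, the two Schur complements of
$\bigl(\begin{smallmatrix}-tI&\Psi\\ \Psi^T&-\Lambda\end{smallmatrix}\bigr)$
give
\begin{equation}\label{inertia}
n_+(G_1-tI)+n_-(\Lambda)=n_+(\Psi^T\Psi-t\Lambda)\ .
\end{equation}
Fix $t\ge\ep$. The vectors $y_a=(\Lambda^2+t^2I)^{-1/2}\psi(x_a)$ satisfy $|y_a|\le1/t$ and $Ey_ay_a^T\preceq I$. Apply (\ref{bern}) to the matrices $(y_ay_a^T-Ey_ay_a^T)/N$, with $\rho=v=1/(Nt^2)$ and $s=\ep/(2t)$. The exponent is at least $m/12$. We do this for every $t=2^j\ep\in[\ep,2]$, and lose a factor 2 in passing to the other values of $t$. Thus, except with probability $2N^2e^{-m/12}$,
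$$
\pm(\Psi^T\Psi-\Lambda^2)\preceq\frac\ep t(\Lambda^2+t^2I)\qquad\mbox{for all }t\in[\ep,2]\ .
$$
In that case $\Psi^T\Psi-t\Lambda$ lies between the diagonal matrices $f_-(\Lambda)$ and $f_+(\Lambda)$, where
$$
f_\pm(\alpha)=\alpha(\alpha-t)\pm\frac\ep t(\alpha^2+t^2)\ .
$$
Let $8\ep\le t\le2$. If $\alpha\le-4\ep$, then clearly $f_-(\alpha)>0$. If $\alpha>t+4\ep$, then $f_-(\alpha)/\alpha\ge(\alpha-t)(1-\ep/t)-2\ep>0$. If $4\ep\le\alpha\le t-4\ep$, then $\alpha(t-\alpha)\ge2\ep t$, and so $f_+(\alpha)\le0$. Now (\ref{inertia}) yields
$$
\#\{k:\alpha_k>t+4\ep\}\le n_+(G_1-tI)\le\#\{k:\alpha_k>t-4\ep\}\ .
$$
The same argument applies to $-G_1$ and $-\Lambda$. As $\|\Lambda\|\le1$, it follows that $\dist(G_1,\Lambda)\le12\ep$. Also $\dist(\Lambda,A')\le4\ep$.

\vskip 2mm
{\em The small eigenvalues.} Fix $J\subset\{1,\dots,N\}$. Let $G_J$ be obtained from $G_0$ by keeping the entries $(a,b)$ with $a\in J$, $b\notin J$, and putting zeros elsewhere. The functions $w_a=h_0(x_a,\cdot)$ have norm at most 1 in $L^2(p)$. The operator $E\,w_a\otimes w_a$ has trace at most 1 and norm at most $16\ep^2$. By Lemma \ref{le21}(b), the Gram matrix $\Gamma=(\langle w_a,w_{a'}\rangle/N)_{a,a'\in J}$ has norm at most $48\ep^2$, except with probability $(1+N)e^{-16m}$.

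Given $(x_a)_{a\in J}$, the columns $g_b$, $b\notin J$, of $G_J$ are independent, and $\sum_bEg_bg_b^T\preceq\Gamma$. If $\|\Gamma\|\le48\ep^2$, then Lemma \ref{le21}(b) shows that the sum of $g_bg_b^T$ over the columns with $|g_b|^2\le12/N$ has norm at most $144\ep^2$, except with probability $(1+N)e^{-4m}$. On the other hand, given $x_b$, the number $N^2|g_b|^2$ is a sum of independent terms in $[0,4\ep^{-2}]$ and has mean at most $N$. So $\Pr[|g_b|^2>12/N]\le2e^{-m}$. Altogether,
$$
\Pr[\|G_J\|>12\ep]\le6Ne^{-m}\ .
$$
By Markov's inequality, except with probability $6N^2e^{-m}$, at most an $\ep^2$ fraction of all sets $J$ have $\|G_J\|>12\ep$. The off-diagonal part of $G_0$ is four times the average of the $G_J$, and always $\|G_J\|\le2/\ep$. The diagonal entries of $G_0$ are at most $2/(N\ep)\le\ep$ in absolute value. Therefore $\|G_0\|\le48\ep+8\ep+\ep=57\ep$.

Adding up, $\dist(A,G)\le(1+4+12+57)\ep$. The total failure probability is $O(N^2e^{-m/12})$, which is below $\ep/8$ when $C_1$ is large and $\ep$ is small. \qed

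\section{Proof of Theorem \ref{th1}}

We may assume that $\|A\|_F=1$. It is enough to achieve error $C\ep$ for sufficiently small $\ep$, since we can then replace $\ep$ by a small constant multiple of it.

Sample $x_1,\dots,x_N$ as in Section 2, and put $X=\ep NG$ and $L=4m$. Each entry of $X$ can be computed from the row norms and one query to $A$, and has absolute value at most 1. If $C_1$ is large and $\ep$ is small, then $C_0\log N\le L\le N^{1/5}$. We run the algorithm of Theorem \ref{th2} on $X$, stopping it with output $0$ if it exceeds its budget of
$$
CN^2/L=O\bigl(\ep^{-4}\log\tfrac1\ep\bigr)
$$
queries. Let $\hat G=(\hat X+\hat X^T)/(2\ep N)$. By Lemma \ref{le22} and Theorem \ref{th2}, with probability at least $1-\ep/8-1/N\ge1-\ep/4$,
\begin{equation}\label{run}
\dist(A,\hat G)\le74\ep+\frac{CL}{\ep N}\le C\ep\ .
\end{equation}

Repeat this independently $r$ times, where $r$ is the least odd integer that is at least $2\log\frac1\delta/\log\frac1\ep$. The probability that (\ref{run}) fails in half of the runs or more is at most
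$$
2^r(\ep/4)^{r/2}=\ep^{r/2}\le\delta\ .
$$
Let $\beta_k^\pm$ be the median of the $r$ values of $\lambda_k^\pm(\hat G)$. When most runs succeed, $|\beta_k^\pm-\lambda_k^\pm(A)|\le C\ep$ for all $k$ simultaneously. Since $\lambda_k=\lambda_k^+(A)-\lambda_{n+1-k}^-(A)$, we return $\hat\lambda_k=\beta_k^+-\beta_{n+1-k}^-$. Finally, $r\log\frac1\ep=O(\log\frac1{\ep\delta})$, which gives both bounds on the cost. \qed

\vskip 3mm
\noindent{\bf Optimality of the bounds.} The terms $\ep^{-2}\log\frac1\ep$ and $\ep^{-4}\log\frac1\ep$ are necessary by the result of \cite{MWW} quoted in the introduction. It remains to account for $\delta$. Let $\ep\le1/6$ and $\delta\le1/3$. Consider an algorithm which works for all $n$ and never makes more than $Q$ queries, involving at most $s$ indices.

For a set $T$ of indices define a matrix $A(T)$ with zero diagonal, as follows. The off-diagonal entries in $T\times T$ equal $(|T|-1)^{-1/2}$. The entries corresponding to the edges of a uniformly random Hamilton cycle on the complement of $T$ equal $2^{-1/2}$. All other entries vanish. Every row has norm 1, so the row norms reveal nothing and $\|A(T)\|_F=\sqrt n$. We compare $T=\emptyset$ with a random set $T$ containing each index independently with probability $\gamma=9\ep^2$, and let $n\to\infty$. (Degenerate sizes of $T$ then have probability $o(1)$.) In the first case $\lambda_1=\sqrt2$. In the second case $\lambda_1\ge\sqrt{|T|-1}>2\ep\sqrt n+\sqrt2$ with probability $1-o(1)$.

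Fix the coins of the algorithm, and consider the run in which every query is answered by $0$. On $A(\emptyset)$ this run occurs with probability $1-o(1)$. So for a fraction at least $1/2$ of the coins it returns $\hat\lambda_1\le\ep\sqrt n+\sqrt2$. On the random $A(T)$ the same run occurs unless it queries an edge of the cycle, which has probability $o(1)$, or two distinct indices of $T$ as a pair. The probability of avoiding the latter is at least $(1-\gamma)^s$. By Harris' inequality it is also at least $(1-\gamma^2)^Q$. Therefore
$$
\delta\ge\tfrac12\max\{(1-\gamma)^s,\,(1-\gamma^2)^Q\}\ ,
$$
which gives $s=\Omega(\ep^{-2}\log\frac1\delta)$ and $Q=\Omega(\ep^{-4}\log\frac1\delta)$.

\section{Proof of Theorem \ref{th2}}

In this section we call an event {\em likely} if it fails with probability $O(N^{-2})$. As $C_0$ is large, a failure probability of $O(Ne^{-cL})$ is small enough.

The algorithm begins by reading each entry with probability $1/L$. Let $\xi_{ij}$, $1\le i,j\le N$, be the independent indicators of these choices, and put
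$$
W_{ij}=\xi_{ij}X_{ij}\ ,\qquad Z=W-X/L\ .
$$
It is likely that at most $2N^2/L$ entries are read. Let $R$ and $S$ be the diagonal matrices with entries
$$
r_i=1+\sum_jW_{ij}^2\ ,\qquad s_j=1+\sum_iW_{ij}^2\ .
$$
Note that $Er_i\le2$ and $Es_j\le2$. Define $\widetilde W=R^{-1/2}WS^{-1/2}$. Controlling rows of large degree in a sparse random matrix, by deletion or by reweighting, goes back to \cite{FO,LLV}.

The proof relies on three lemmas. The first says that $\widetilde W$ has few outliers.

\begin{lemma}\label{le41}
There is an absolute constant $K$ such that it is likely that $\widetilde W$ has at most $3N/L$ singular values larger than $K$.
\end{lemma}

Let $P$ be the orthogonal projection onto the span of the right singular vectors of $\widetilde W$ with singular values larger than $K$. The second lemma says that $P$ misses nothing of importance, and that the normalization can be undone.

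\begin{lemma}\label{le42}
It is likely that
$$
\|XS^{-1/2}(I-P)\|\le(2K+5)L\qquad\mbox{and}\qquad XX^T\preceq14\,XS^{-1}X^T+L^2I\ .
$$
\end{lemma}

The third lemma recovers a matrix on a known subspace. It samples entries according to leverage scores, as is done in two-phase matrix completion \cite{CBSW}.

\begin{lemma}\label{le43}
Let $X'$ be an $N$ by $N$ matrix whose rows and columns have squared norms at most $L$, and let $P'$ be a given orthogonal projection of rank $k$. With at most $16N(k+N/L)$ queries to $X'$ one can compute a matrix $Y$ of rank at most $k$ for which $\|Y-X'P'\|\le9L$ is likely.
\end{lemma}

Let us first derive the theorem from these lemmas. Condition on $\xi$, and suppose that the conclusions of Lemmas \ref{le41} and \ref{le42} hold. Since $S$ is known and $S\succeq I$, Lemma \ref{le43} applies to $XS^{-1/2}$ and $P$. It produces a matrix $Y$ of rank at most $3N/L$ with
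$$
\|Y-XS^{-1/2}\|\le CL\ .
$$
Let $\Pi$ be the orthogonal projection onto the column space of $Y$. Then $\|(I-\Pi)XS^{-1/2}\|\le CL$, and the second part of Lemma \ref{le42} gives
$$
\|(I-\Pi)X\|^2\le14\,\|(I-\Pi)XS^{-1/2}\|^2+L^2\le CL^2\ .
$$
Now apply Lemma \ref{le43} to $X^T$ and $\Pi$, and transpose the output. We obtain $\hat X$ with $\|\hat X-\Pi X\|\le9L$, so that $\|\hat X-X\|\le CL$. Each of the three stages makes $O(N^2/L)$ queries, and we stop if this budget is exceeded. The total failure probability is $O(N^{-2})\le1/N$. \qed

\vskip 3mm
Lemma \ref{le41} requires two auxiliary statements, one deterministic and one probabilistic. Let $H$ be a real symmetric matrix with zero diagonal, supported on the edges of a graph $\cal G$. Its {\em non-backtracking matrix} $B$ is indexed by the directed edges of $\cal G$. We set $B_{(i,j),(j,l)}=H_{jl}$ for $l\ne i$, and all other entries are zero. Let $D$ be the diagonal matrix with $D_{ii}=\sum_jH_{ij}^2$.

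The deterministic statement is a counting version of the weighted Ihara--Bass formula (see \cite{WF} and \cite{BBK}, Section 4). The link between negative eigenvalues of the matrix $M(t)$ below and real eigenvalues of $B$ also underlies the Bethe Hessian method of \cite{SKZ}.

\begin{lemma}\label{le44}
If $|H_{ij}|\le1$, then for every $\theta\ge2$ and every positive integer $\ell$,
$$
n_-\bigl(\theta(I+D)-H\bigr)\le\theta^{-2\ell}\|B^\ell\|_F^2\ .
$$
\end{lemma}

\Proof For $t\ge2$ define the symmetric matrix $M(t)$ by
$$
M_{ii}=1+\sum_j\frac{H_{ij}^2}{t^2-H_{ij}^2}\ ,\qquad M_{ij}=-\frac{tH_{ij}}{t^2-H_{ij}^2}\quad(i\ne j)\ .
$$
Suppose that $M(t)y=0$, and put $f(i,j)=(ty_j-H_{ij}y_i)/(t^2-H_{ij}^2)$ on the directed edges. Then $\sum_jH_{ij}f(i,j)=y_i$, so the map $y\mapsto f$ is injective. Moreover,
$$
(Bf)(i,j)=y_j-H_{ij}f(j,i)=tf(i,j)\ .
$$
Thus $\dim\ker M(t)$ is at most the multiplicity of $t$ as an eigenvalue of $B$.

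The ordered eigenvalues of $M(t)$ are continuous in $t$ and tend to 1 as $t\to\infty$. Each one that is negative at $t=\theta$ vanishes at some $t>\theta$. Hence $n_-(M(\theta))$ is at most the number of eigenvalues of $B$ of modulus larger than $\theta$. By Schur's inequality for $B^\ell$, this number is at most $\theta^{-2\ell}\|B^\ell\|_F^2$.

Finally, the off-diagonal entries of $M(\theta)+H/\theta$ have absolute values at most $H_{ij}^2/(\theta(\theta^2-1))$. By diagonal dominance,
$$
M(\theta)\preceq I-\frac H\theta+\frac{1+1/\theta}{\theta^2-1}\,D\preceq I+D-\frac H\theta\ ,
$$
and so $n_-(I+D-H/\theta)\le n_-(M(\theta))$. \qed

\vskip 3mm
The probabilistic statement is a walk count of the kind used in \cite{BBK}. Here the length of the walks depends on $L$ only, and not on $N$.

\begin{lemma}\label{le45}
Let $\cal G$ be a fixed graph with $2N$ vertices and maximum degree at most $L^2$. Let the entries of $H$ on the edges of $\cal G$ be independent and centered, with
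$$
|H_{ij}|\le1\ ,\qquad EH_{ij}^2\le1/L\ ,\qquad\sum_jEH_{ij}^2\le1\ .
$$
If $L$ is sufficiently large and $\ell=\lceil\log L\rceil$, then $E\|B^\ell\|_F^2\le C^\ell N/L$.
\end{lemma}

\Proof An entry of $B^\ell$ is a sum of products $H(w)=\prod_{k=1}^\ell H_{i_{k-1}i_k}$ over non-backtracking walks $i_{-1},i_0,\dots,i_\ell$ with prescribed first and last edges. The vertex $i_{-1}$ does not affect the product, and there are at most $L^2$ choices for it. Therefore
$$
E\|B^\ell\|_F^2\le L^2\sum_{w,w'}|E\,H(w)H(w')|\ ,
$$
where $w,w'$ are non-backtracking walks of length $\ell$ with a common initial vertex and a common final vertex.

Let $F$ be the union of the two walks, rooted at the initial vertex. The expectation vanishes unless every edge of $F$ is used at least twice. In that case $F$ has at most $\ell$ edges, and the expectation is at most $\prod_{e\in F}EH_e^2$ in absolute value.

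Let $g=|E(F)|-|V(F)|+1$. A vertex in the interior of a non-backtracking walk has degree at least 2 in $F$, so $F$ has at most two leaves. Since $\sum_x(\deg x-2)=2g-2$, the maximum degree of $F$ is at most $2g+2$. Up to isomorphism, $F$ is specified by a rooted spanning tree and $g$ further edges, which leaves at most $4^{\ell+1}(\ell+1)^{2g}$ possibilities. Given $F$, there are at most $(2g+2)^{2\ell}$ choices for the two walks.

It remains to sum $\prod_{e\in F}EH_e^2$ over the embeddings of $F$ into $\cal G$. Bound the factor of each edge outside the spanning tree by $1/L$. Then sum over the vertices of the tree from the leaves towards the root, using $\sum_jEH_{ij}^2\le1$. The result is at most $2NL^{-g}$. Consequently,
$$
E\|B^\ell\|_F^2\le2NL^2\,4^{\ell+1}\sum_{g\ge0}(2g+2)^{2\ell}\Bigl(\frac{(\ell+1)^2}L\Bigr)^g\ .
$$
For large $L$ we have $(\ell+1)^2/L\le e^{-\ell/2}$. The sum is then at most $\sum_g\bigl((2g+2)^2e^{-g/2}\bigr)^\ell\le C^\ell$. As $L^3\le e^{3\ell}$, the lemma follows. \qed

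\vskip 3mm
\noindent{\bf Proof of Lemma \ref{le41}.} Call a position $(i,j)$ {\em big} if $|X_{ij}|>L^{-1/2}$. Every row and every column has at most $L^2$ big positions. Write
$$
W=X/L+Z'+Z''\ ,
$$
where $Z'$ is the restriction of $Z$ to the big positions. We treat the three terms in turn. Recall that multiplication by $R^{-1/2}$ or $S^{-1/2}$ does not increase any singular value.

Since $\|X/L\|_F^2\le N/L$, the matrix $X/L$ has at most $N/L$ singular values larger than 1.

The entries of $Z''$ are independent, centered and bounded by $L^{-1/2}$. Their variances sum to at most 1 along each row and column. Apply (\ref{norm}) to $\bigl(\begin{smallmatrix}0&Z''\\ Z''^T&0\end{smallmatrix}\bigr)$ with $\tau=L^{-1/2}$ and $t=\sqrt L$. It shows that $\|Z''\|\le C$ is likely.

The matrix $H=\bigl(\begin{smallmatrix}0&Z'\\ Z'^T&0\end{smallmatrix}\bigr)$ satisfies the assumptions of Lemma \ref{le45}, with $\cal G$ the bipartite graph of big positions. By Lemmas \ref{le44} and \ref{le45}, there is an absolute constant $\theta$ such that
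$$
\nu=n_-\bigl(\theta(I+D)-H\bigr)\qquad\mbox{has}\qquad E\nu\le N/L\ .
$$
The number $\nu$ depends on at most $NL^2$ of the $\xi_{ij}$. Changing one of them changes a single $2$ by $2$ principal block of $\theta(I+D)-H$, and hence changes $\nu$ by at most 2. By the bounded differences inequality \cite{McD},
$$
\Pr[\nu>2N/L]\le\exp\bigl(-N/(2L^4)\bigr)\le\exp(-N^{1/5}/2)\ .
$$
From $Z_{ij}^2\le2W_{ij}^2+2X_{ij}^2/L^2$ we get $I+D\preceq3(R\oplus S)$. Therefore $n_-(3\theta(R\oplus S)-H)\le\nu$. By Sylvester's law of inertia, the left side is the number of singular values of $R^{-1/2}Z'S^{-1/2}$ larger than $3\theta$.

Weyl's inequalities for singular values now prove the lemma, with $K=1+C+3\theta$. \qed

\vskip 3mm
\noindent{\bf Proof of Lemma \ref{le42}.} Let the columns of $U$ be orthonormal left singular vectors of $X$ for all singular values larger than $L$. Then
\begin{equation}\label{flat}
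\|(I-UU^T)X\|\le L\ ,\qquad |U_i|^2\le|X_i|^2/L^2\le1/L\ .
\end{equation}
We have the identity
$$
\frac1L\,U^TXS^{-1/2}(I-P)=(R^{1/2}U)^T\,\widetilde W(I-P)-U^TZS^{-1/2}(I-P)\ ,
$$
and $\|\widetilde W(I-P)\|\le K$. Thus the first claim follows once we show that
\begin{equation}\label{two}
\|R^{1/2}U\|\le2\qquad\mbox{and}\qquad\|U^TZS^{-1/2}\|\le4
\end{equation}
are likely.

For the first of these, write $U^TRU=I+\sum_{i,j}\xi_{ij}X_{ij}^2U_iU_i^T$. The summands are independent and have norm at most $1/L$, and their total mean is $\preceq I$. By Lemma \ref{le21}(b), it is likely that $\|U^TRU\|\le4$.

For the second, put $z_j=\sum_iZ_{ij}U_i$, so that $\|U^TZS^{-1/2}\|^2=\|\sum_jz_jz_j^T/s_j\|$. Take an independent copy $\xi'$ of $\xi$, with the corresponding $W'$ and $s_j'$, and let $E'$ denote expectation over $\xi'$. Define
$$
g_j=(s_j+s_j')^{-1/2}\sum_i(W_{ij}-W'_{ij})U_i\ .
$$
Then $z_j=E'[(s_j+s_j')^{1/2}g_j]$ and $E'(s_j+s_j')\le3s_j$. The Cauchy--Schwarz inequality gives
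\begin{equation}\label{sym}
z_jz_j^T/s_j\preceq3E'g_jg_j^T\ .
\end{equation}

Fix $j$ and condition on the unordered pairs $\{\xi_{ij},\xi_{ij}'\}$. This determines $s_j+s_j'$, and $g_j=\sum_i\pm a_iU_i$ with independent uniform signs, where
$$
a_i^2=\frac{(W_{ij}-W_{ij}')^2}{s_j+s_j'}\ ,\qquad\sum_ia_i^2\le1\ .
$$
By (\ref{flat}), the conditional covariance $\Sigma=\sum_ia_i^2U_iU_i^T$ has trace at most $1/L$. Khintchine's inequality gives, conditionally, $E|g_j|^{2k}\le(2k/L)^k$ and $E\langle g_j,u\rangle^4\le3(u^T\Sigma u)^2$ for every $u$. By Cauchy--Schwarz again,
$$
E(g_jg_j^T)^k\preceq\sqrt3\,\Bigl(\frac{4(k-1)}L\Bigr)^{k-1}\Sigma\qquad(k\ge1)\ .
$$
Take $\theta=L/22$ and sum the exponential series, using $(k-1)^{k-1}\le e^{k-1}k!$. We obtain $E\exp(\theta g_jg_j^T)\preceq I+4\theta\Sigma$.

Now remove the conditioning. Since $s_j+s_j'\ge2$, we have $Ea_i^2\le X_{ij}^2/L$. So the independent matrices $g_jg_j^T$ satisfy the assumption of Lemma \ref{le21}(a) with
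$$
M_j=\frac4L\sum_iX_{ij}^2U_iU_i^T\ ,\qquad\sum_jM_j\preceq4I\ .
$$
By (\ref{sym}) and Jensen's inequality,
$$
E\exp\Bigl(\frac\theta3\|U^TZS^{-1/2}\|^2\Bigr)\le E\exp\Bigl(\theta\Bigl\|\sum_jg_jg_j^T\Bigr\|\Bigr)\le1+Ne^{4\theta}\ .
$$
Hence $\|U^TZS^{-1/2}\|^2\le15$, except with probability $(1+N)e^{-\theta}$. This proves (\ref{two}).

We turn to the second claim. Let $T=XX^T+L^2I$, and let $y_j$ be the $j$th column of $T^{-1/2}X$. Then $|y_j|^2\le1/L$ and $\sum_jy_jy_j^T\preceq I$. The events $\{s_j>7\}$ are independent, and each has probability at most $1/6$. By Lemma \ref{le21}(b), it is likely that $\sum_{j:\,s_j>7}y_jy_j^T\preceq I/2$. In that case
$$
XS^{-1}X^T\succeq\frac17\Bigl(XX^T-\frac T2\Bigr)=\frac1{14}(XX^T-L^2I)\ ,
$$
as required. \qed

\vskip 3mm
\noindent{\bf Proof of Lemma \ref{le43}.} Write $P'=VV^T$, where $V$ has $k$ orthonormal columns, and put
$$
\pi_j=\min\{1,\,|V_j|^2+1/L\}\ ,\qquad k'=k+N/L\ge\sum_j\pi_j\ .
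$$
We estimate each row $y_i=\sum_jX'_{ij}V_j$ of $X'V$ separately. In a {\em trial} for row $i$ we choose a set $J$, including each $j$ independently with probability $\pi_j$, and consider
$$
\hat y=\sum_{j\in J}X'_{ij}V_j/\pi_j\ .
$$
The trial succeeds if $|J|\le8k'$ and $|\hat y|\le4\sqrt L$. No queries are made if $|J|>8k'$. We repeat the trial until the first success, and keep the resulting vector $\hat y_i$.

In a single trial, $\hat y$ has mean $y_i$ and covariance
$$
\Sigma_i=\sum_j(1/\pi_j-1)X_{ij}'^2\,V_jV_j^T\ .
$$
From $(1/\pi_j-1)|V_j|^2\le1$ we get $\tr\Sigma_i\le L$. From $1/\pi_j\le L$ we get $\sum_i\Sigma_i\preceq L^2I$. Since $|y_i|\le\sqrt L$, a trial succeeds with probability at least $1-1/8-1/9>3/4$. So $2N$ trials suffice for all the rows, except with probability $e^{-cN}$. We stop after $2N$ trials in any case, having made at most $16Nk'$ queries.

In the process without stopping, the errors $e_i=\hat y_i-y_i$ are independent and satisfy
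$$
|e_i|\le5\sqrt L\ ,\qquad Ee_ie_i^T\preceq\tfrac43\Sigma_i\ .
$$
By Lemma \ref{le21}(b) with $\rho=25L$ and $\mu=25L^2$, it is likely that $\|\sum_ie_ie_i^T\|\le75L^2$. We take $Y=\hat YV^T$, where $\hat Y$ has rows $\hat y_i$. Then $\|Y-X'P'\|^2=\|\sum_ie_ie_i^T\|$, and the lemma follows. \qed

\section{Concluding remarks}

\begin{itemize}
\item Our algorithm chooses its indices in advance, but it chooses the entries adaptively. The subspaces in Section 4 depend on earlier answers, and so does the repetition of trials in Lemma \ref{le43}. The algorithm of \cite{MWW} is non-adaptive. We do not know whether the bound of Theorem \ref{th1} on the number of queries can be attained without adaptivity.

\item The algorithm is efficient. Apart from drawing the indices and looking up their row norms, it performs only linear algebra on matrices of order $O(\ep^{-2}\log\frac1\ep)$. All but $O(\ep^{-2}\log\frac1\ep)$ of its estimates are zero.

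\item Exact row norms are not needed. The proof uses only that $|A_x|^2\le p_x$ and $\sum_xp_x=1$. Hence, given upper bounds $b_x\ge|A_x|^2$, the same cost gives error $\ep(\sum_xb_x)^{1/2}$.

\item Theorem \ref{th1} extends to the singular values of a rectangular matrix $A$ whose row and column norms are given. One applies it to $\bigl(\begin{smallmatrix}0&A\\ A^T&0\end{smallmatrix}\bigr)$.
\end{itemize}

\end{document}
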